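\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\bar d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Counting connected hypergraphs with edges of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bender--Canfield--McKay formula for the number of connected graphs was extended to $r$-uniform hypergraphs, for each fixed $r$, by Behrisch, Coja-Oghlan and Kang and by Bollob\'as and Riordan. We give one formula for the number of connected $r$-uniform hypergraphs with $s$ vertices and $m$ edges that holds for all $2\le r\le s$ and all densities. Its relative error is $O(1/k)$, where $k=(r-1)m-s$ is the excess. The implied constant is absolute, and the order $1/k$ is best possible. We also treat bounded excess, and show that the formula for fixed $r$ remains valid at all densities precisely when $r=o(\sqrt s)$. The proof starts from a signed colouring that cancels all tree components and leaves a single contour integral.
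\end{abstract}

\section{Introduction and results}

Let $C_r(s,m)$ be the number of connected $r$-uniform hypergraphs on $[s]=\{1,\dots,s\}$ with $m$ edges, where a hypergraph is \emph{connected} if its vertex--edge incidence graph is. We shall estimate $C_r(s,m)$ with all three parameters free. Write
\[
 P_r(s,m)=C_r(s,m)\Big/\binom{\binom sr}{m},\qquad k=(r-1)m-s,\qquad \bd=rm/s
\]
for the proportion of hypergraphs that are connected, the \emph{excess} and the average degree. Trees, including isolated vertices, have excess $-1$.

For graphs, Wright~\cite{W1,W3} dealt with small $k$, and Bender, Canfield and McKay~\cite{BCM} with all $k$. For fixed $r\ge3$, Selivanov~\cite{Sel} counted trees, and slowly growing $k$ was treated by Karo\'nski and \L uczak~\cite{KL} and by Andriamampianina and Ravelomanana~\cite{AR}. Sato and Wormald~\cite{SW} covered much of the range $k=o(s)$ for $r=3$. Behrisch, Coja-Oghlan and Kang~\cite{BCK} settled the case $k=\Theta(s)$, and Bollob\'as and Riordan the cases $k\to\infty$, $k=o(s)$ in~\cite{BR1} and $k/s\to\infty$ in~\cite{BR2}. Together, the last three results give $P_r(s,m)$ up to a factor $1+o(1)$ when $r$ is fixed and $k\to\infty$; see \cite[Theorem~1.4]{BR2}.

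Our formula, like theirs, contains an implicitly defined parameter. Let $f(x)=\binom xr$, regarded as a polynomial. For $0<\xi<1$ put
\[
 \rho=1-\xi,\qquad \la=\log(1/\xi),\qquad n=s/\rho,\qquad z=n-s=\xi n,
\]
\begin{align}
 \phi&=m\log\bigl(f(n)(1-\xi^r)\bigr)+z\log\xi+s\log\rho,\qquad
 \La=\frac{(r-1)\bd\rho\,\xi^{r-1}}{1-\xi^r},\notag\\
 V&=1-\frac{mzn}{s}\sum_{i=0}^{r-1}\frac1{(n-i)^2}+\frac{\La}{r-1}\Bigl(1+\xi-\frac{r\rho}{1-\xi^r}\Bigr).\label{Vdef}
\end{align}
We choose $\xi$ to minimize $\phi$, which leads to the equation
\begin{equation}\label{crit}
 m\sum_{i=0}^{r-1}\frac1{n-i}=\la+\frac{\rho\La}{r-1},
\end{equation}
and for this $\xi$ we set
\[
 A=A_r(s,m)=\frac{1-\La}{\sqrt V}\,e^{\phi+\rho\La/2}.
\]

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that, whenever $2\le r\le s$, $m\le\binom sr$ and $k\ge k_0$, equation \eqref{crit} has a unique solution $\xi\in(0,1)$, and
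\[
 P_r(s,m)=\bigl(1+O(1/k)\bigr)\,A\binom sr^{-m}\exp\Bigl(\ind{r=2}\frac{\bd^2\xi}{2(1+\xi)}\Bigr).
\]
The implied constant is absolute.
\end{theorem}

The error term cannot be improved for any $r$: for fixed $r$ and $k$, as $m\to\infty$ the ratio of $P_r(s,m)$ to the main term tends to a limit $1-1/(4k)+O(k^{-2})$. This is shown in the Appendix.

For bounded excess we need Wright's constants, given by $d_1=5/36$ and
\begin{equation}\label{dk}
 d_{k+1}=d_k+\sum_{j=1}^{k-1}\frac{d_jd_{k-j}}{(k+1)\binom kj}.
\end{equation}
The next result is known for fixed $r$~\cite{W1,KL}; we add the uniformity.

\begin{theorem}\label{fixed}
Fix $k\ge1$ and let $b_k=(3/2)^k(k-1)!\,d_k$. Uniformly in $r\ge2$,
\[
 C_r(s,m)=\bigl(b_k+O_k(m^{-1/2})\bigr)\frac{s!\,(r-1)^{2k}e^{m-k/(r-1)}m^{3k/2-1}}{(r-2)!^m\,2^{3k/2}\,\Gamma(3k/2)}.
\]
\end{theorem}

\begin{remark}
For positive excess, the only case left is that $k$ and $m$ are both fixed and $r\to\infty$. This is elementary. Classify the vertices by the set of edges containing them. The dominant contribution comes from hypergraphs with $m+k$ vertices of degree two and all others of degree one. Hence $C_r(s,m)\sim s!\,r^{2(m+k)}\nu/(r!^m\,m!\,(m+k)!)$, where $\nu$ is the number of sequences of $m+k$ pairs forming a connected multigraph on $[m]$.
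\end{remark}

\subsection{Comparison to related results}

Replace $n-i$ by $n$ in \eqref{Vdef} and \eqref{crit}, and mark the resulting quantities with a subscript $0$. Then \eqref{crit} becomes
\[
 \frac{\log(1/\xi_0)(1-\xi_0^r)}{(1-\xi_0^{r-1})(1-\xi_0)}=\bd,
\]
which is the equation used in~\cite{BR2}. Its solution is unique and depends only on $r$ and $\bd$. Put
\[
 Q^0=\frac{1-\La_0}{\sqrt{V_0}}\,e^{(\rho_0\La_0+(r-1)\bd\xi_0)/2}\Bigl(\frac{1-\xi_0^r}{\rho_0^r}\Bigr)^m\bigl(\xi_0^{\xi_0/\rho_0}\rho_0\bigr)^s
\]
and $P^0=Q^0\exp\bigl(\ind{r=2}\bd^2\xi_0/(2+2\xi_0)\bigr)$. In the notation of~\cite{BR2}, $P^0$ is $G_r(\bd)\exp(-sF_r(\bd))$.

\begin{corollary}\label{old}
If $2\le r\le\sqrt s$, $m\le\binom sr$ and $k\ge k_0$, then
\[
 P_r(s,m)=\bigl(1+O(1/k+r/m)\bigr)P^0.
\]
For any $r$, if $k_0\le k\le m/2$ then $\log(P_r(s,m)/P^0)=\Theta(r^2/s)+O(1/k)$.
\end{corollary}

Since $r/m\le r^2/s$, the relation $P_r(s,m)\sim P^0$ holds at all densities with $k\to\infty$ if and only if $r=o(\sqrt s)$. For fixed $r$ we have $r/m=O(1/k)$, so the $o(1)$ error in \cite[Theorem~1.4]{BR2} is $O(1/k)$.

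We are not aware of an earlier proof of this bound over the whole range even for graphs. Other proofs of the graph formula are in~\cite{PW,HS}, and de~Panafieu~\cite{dP} obtained a complete expansion when $k=\Theta(s)$. For large edges, Bergman and Leskel\"a~\cite{BL} studied the connectivity threshold. For graphs with several types of vertex, Andreis and Veshaj~\cite{AV} found the exponential order of the probability of connectedness.

\subsection{Reformulation with repeated edges}

Until Section~\ref{sec7}, a hypergraph is a sequence $(e_1,\dots,e_m)$ of $r$-subsets of $[s]$, with repetition allowed. Let $Z(s,m)$ be the number of connected ones.

\begin{theorem}\label{seq}
If $2\le r\le s$ and $k\ge k_0$, then $Z(s,m)=(1+O(1/k))A$.
\end{theorem}

As in~\cite{PW,dP}, we first count objects with no tree or unicyclic components, and then show that these are usually connected. The difference lies in how the trees are removed. We give a component of excess $j$ the weight $1+(-1)^j$. The total weight is then a single alternating sum, which we write as a contour integral in the manner of N\"orlund and Rice. The location of the zeros of the integrand controls it on the whole contour, much as in Harper's treatment of Stirling numbers~\cite{Har}.

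Section~\ref{sec2} contains the exact formulae, and Section~\ref{sec3} studies the saddle point. Sections~\ref{sec4} and~\ref{sec5} treat $k\ge\eps m$ and $k\le\eps m$, respectively. Theorem~\ref{seq} is proved in Section~\ref{sec6}, and the remaining results in Section~\ref{sec7}.

Constants $c,C>0$ may change from line to line. They, and all implied constants, are independent of $r$, $s$ and $m$. We write $(x)_j$ for a falling factorial, and
\[
 \ell=rm-s=m+k,\qquad R=s-r+1.
\]

\section{Generating function preliminaries}\label{sec2}

For $m\ge1$, consider the hypergraphs in which every component not containing $e_1$ has even excess, and give each such component weight $2$. Let $W(s,m)$ be the total weight of these hypergraphs. Let $U(s,m)$ be the total weight of those among them whose components all have positive excess. Thus $Z\le U\le W$ when $k\ge1$.

\subsection{Cancelling the trees}

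Let $s\ge r$, $k\ge1$ and $z>0$. If $r\le s/2$, put $h_\pm(\zeta)=f(\zeta+s)\pm f(\zeta+r-1)$. Let $H=h_-^m$ for even $k$ and $H=h_+h_-^{m-1}$ for odd $k$, and let $\mathcal C$ be the right half of the circle through $z$ with centre $-s/2$. If $r>s/2$, let $H(\zeta)=f(\zeta+s)^m$, and let $\mathcal C$ be the whole circle through $z$ with centre $-R$. In both cases set
\[
 I(\zeta)=\frac{s!\,H(\zeta)}{\zeta(\zeta+1)\cdots(\zeta+s)}.
\]

\begin{lemma}\label{exact}
We have
\begin{equation}\label{Wsum}
 W(s,m)=\frac1{2\pi i}\int_{\mathcal C}I(\zeta)\,d\zeta=\sum_{0\le j\le s/2}(-1)^j\binom sjH(-j),
\end{equation}
where the term $j=s/2$, if present, is halved. Moreover, $|I|$ decreases along $\mathcal C$ in both directions from $z$. If $r>s/2$ then $W=U=Z$.
\end{lemma}

\begin{proof}
The residue of $I$ at $-j$ is $(-1)^j\binom sjH(-j)$. If $r>s/2$, any two edges meet, so $W$, $U$ and $Z$ all count hypergraphs without isolated vertices, and \eqref{Wsum} is inclusion--exclusion. The zeros of $I$ are real and at most $-R$, while its poles lie in $(-R,0]$. This gives the monotonicity.

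Let $r\le s/2$. Colour each component red or blue, and give the colouring the sign $(-1)^{(r-1)m'-j}$ if there are $j$ blue vertices and $m'$ blue edges. Summing first over colourings gives $\prod_K(1+(-1)^{k(K)})$, where $K$ runs over the components and $k(K)$ is the excess of $K$. Summing first over hypergraphs gives
\[
 \sum_{j=0}^s(-1)^j\binom sj\bigl(f(s-j)+(-1)^{r-1}f(j)\bigr)^m .
\]
As $f(r-1-j)=(-1)^rf(j)$, for even $k$ this shows that $2W$ is the sum of the residues of $I$. For odd $k$, insert an extra sign $-1$ when $e_1$ is blue. The factor for the component containing $e_1$ becomes $1-(-1)^{k(K)}$, and the same conclusion follows.

With $w=\zeta+s/2$ and $a_i=s/2-i>0$, we have
\begin{equation}\label{hpm}
 r!\,h_\pm=\prod_{i<r}(w+a_i)\pm\prod_{i<r}(w-a_i).
\end{equation}
Hence $I$ is an odd function of $w$, which gives \eqref{Wsum}. Since $|w+a_i|=|w-a_i|$ only when $\Re w=0$, with the same strict inequality for every $i$ otherwise, the zeros of $h_\pm$ are imaginary in $w$. So, up to a constant and a power of $w$, $I$ is a product of factors $w^2+b^2$ and $(w^2-b^2)^{-1}$ with $b$ real. The modulus of each factor decreases as $|\arg w|$ increases from $0$ to $\pi/2$.
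\end{proof}

\subsection{Components of small excess}

Let $\cZ=\sum Z(s,m)x^sy^m/(s!\,m!)$, let $\cZ_k$ be its part of excess $k$, and put $Y=x^{r-1}y/(r-2)!$. Then $\cZ_k=x^{-k}\sum_mZ_k(m)Y^m$, where
\[
 Z_k(m)=\frac{(r-2)!^m}{s!\,m!}Z(s,m),\qquad s=(r-1)m-k.
\]
We use the same notation for $W$ and $U$. Let $T=Ye^T$ be the tree function. Rooted trees have generating function $X=x\exp(yX^{r-1}/(r-1)!)=xe^{T/(r-1)}$. Put
\[
 \alpha(T)=(1-T)e^T,\qquad \tau(T)=\frac{2Te^{T/(r-1)}}{r(r-1)},
\]
and write $\alpha_j$ and $(\alpha\tau)_j$ for the coefficients of $Y^j$ in $\alpha(T)$ and $\alpha(T)\tau(T)$.

We shall use singularity analysis \cite[Chapter~VI]{FS}: $1-T$ is an analytic function of $\sqrt{1-eY}$, with $1-T\sim\sqrt{2(1-eY)}$ as $Y\to1/e$. In particular, for $j\ge1$ we have $\alpha_j=O(e^jj^{-3/2})$ and $(\alpha\tau)_j=O(r^{-2}e^jj^{-3/2})$.

\begin{lemma}\label{conv}
For $k\ge1$,
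\begin{align}
 U_k(m)&=\sum_j\alpha_jW_k(m-j)&&\text{if $k$ is even},\label{even}\\
 mU_k(m)&=\sum_j\alpha_j(m-j)W_k(m-j)-\sum_j(\alpha\tau)_jW_{k+1}(m-j)&&\text{if $k$ is odd}.\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Write a dot for $y\,\partial/\partial y$. Trees with a marked edge give $\dot\cZ_{-1}=yX^r/r!=x\tau(T)/2$. Unicyclic hypergraphs give $\cZ_0=\sum_{j\ge2}T^j/(2j)$, so $e^{-2\cZ_0}=\alpha(T)$. Let
\[
 \cB=\exp\Bigl(2\sum_{j\text{ even}}\cZ_j\Bigr)=1+2\sum_{j\text{ even}}\cW_j .
\]
By definition, $\alpha(T)\cB=1+2\sum_{j\ge2\text{ even}}\cU_j$, which is \eqref{even}. Also $\dot\cW=\dot\cZ\cB$ and $\dot\cU=(\dot\cZ-\dot\cZ_{-1}-\dot\cZ_0)\alpha(T)\cB$. The part of odd excess $k$ of the last identity is \eqref{odd}.
\end{proof}

\begin{lemma}\label{kernel}
For fixed $k\ge1$, uniformly in $r$, we have $U_k(m)=O_k(r^{2k}e^mm^{3k/2-1})$ and
\[
 Z_k(m)=\bigl(b_k+O_k(m^{-1/2})\bigr)\frac{(r-1)^{2k}e^{m-k/(r-1)}m^{3k/2-1}}{2^{3k/2}\Gamma(3k/2)} .
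\]
\end{lemma}

\begin{proof}
We apply Wright's reduction~\cite{W1} to the incidence graph. First delete pendant trees. Each remaining vertex has weight $X$, and each remaining hyperedge, of degree $i$ say, has weight $yX^{r-i}/(r-i)!=(r-2)_{i-2}TX^{1-i}$. The powers of $X$ multiply to $X^{-k}$.

Next suppress the nodes of degree two. This leaves one of $O_k(1)$ two-coloured multigraphs, with $\sum(\deg-2)=2k$ and at most $3k$ edges. Restoring the path along an edge contributes a bounded power of $T$ divided by $1-T$. Requiring the incidence graph to be simple changes only terms with fewer factors $(1-T)^{-1}$. Hence
\begin{equation}\label{kerform}
 \cZ_k=X^{-k}(r-1)^{2k}\frac{p_{k,r}(T)}{(1-T)^{3k}},
\end{equation}
where $p_{k,r}$ is a polynomial whose degree and coefficients are $O_k(1)$.

Only cubic multigraphs contribute to $p_{k,r}(1)$. Summing over the two colours of each of their $2k$ nodes gives a factor $1+(r-2)$ per node, so $p_{k,r}(1)$ does not depend on $r$. Singularity analysis now gives the formula for $Z_k(m)$ with $p_{k,r}(1)$ in place of $b_k$.

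The number of connected sequences with a repeated edge is at most $m^2Z(s,m-1)$. This vanishes unless $r\le k+2$. In that case it is $O_k(m^{1-3(r-1)/2})Z(s,m)$, because $Z_i(m)=O_k(e^mm^{3i/2-1})$ for $-1\le i\le k$. Thus
\begin{equation}\label{norep}
 m!\,C_r(s,m)=(1+O_k(m^{-1/2}))Z(s,m).
\end{equation}
Wright's formula for graphs~\cite{W1,W3}, which is the leading term of Theorem~\ref{fixed} for $r=2$, therefore gives $p_{k,r}(1)=b_k$.

Finally, $\cU_k$ is dominated coefficientwise by the part of excess $k$ of $\exp(2\sum_{i\ge1}\cZ_i)$, which also has the form \eqref{kerform}.
\end{proof}

\section{Key parameters}\label{sec3}

We regard $\phi$ as a function of $z>0$, and primes denote derivatives in $z$. Let $S_j=\sum_{i<r}(n-i)^{-j}$. Then
\[
 \phi'=mS_1-\la-\frac{\rho\La}{r-1},\qquad V=\frac{zn}{s}\phi''=-\frac{d\phi'}{d\la}.
\]
If $s\ge r$ and $k\ge1$, then $m\ge2$. Also $\phi'\to-\infty$ as $z\to0$, and $\phi\to\infty$ as $z\to\infty$. So $\phi$ attains its minimum at a solution of \eqref{crit}.

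Write $\phi=\phi_0+p$, where $p=m\sum_{i<r}\log(1-i/n)$. Then $z_0$ is the critical point of $\phi_0$, and
\begin{equation}\label{phi0}
 e^{\phi_0}=\Bigl(\frac{n^r-z^r}{r!}\Bigr)^m\Bigl(\frac{s}{e\bar x}\Bigr)^s,\qquad\text{where }\log\bar x=\frac1s\int_z^n\log x\,dx .
\end{equation}

\begin{lemma}\label{par}
Let $s\ge r$ and $k\ge1$, let $\xi$ solve \eqref{crit}, and put $L=r\la$.
\begin{enumerate}
\item[(i)] We have $\la\le mS_1\le2\la$, $\ k\le s\la$, $\ \ell\ge rm\rho/4$ and
\[
 1-L\le\La\le\frac{(r-1)\la}{e^{(r-1)\la}-1}.
\]
\item[(ii)] If $k=O(s/r)$ then $L=O(1)$. If $L=O(1)$ then $s\asymp rm$ and $k\asymp mL^2$.
\item[(iii)] If $k$ is large, then $V\asymp\rho\min\{1,L\}$. In particular, $\xi$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\rho\La/(r-1)=(rm/n)/\sum_{i<r}\xi^{-i}\le m/n$ and $S_1\ge r/n$. With \eqref{crit}, these give the bounds on $mS_1$. They also give $(r-1)m\le n\la$, whence $k\le s(\la/\rho-1)\le s\la$. Similarly $\la\ge(rm/n)(1-\xi^{r-1})/(1-\xi^r)$, which is the upper bound on $\La$. The lower bound follows from $\La\ge\xi^{r-1}$.

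Since $\la/m\le S_1\le\log(n/(n-r))$, we have $rm/n\ge m(1-e^{-\la/m})\ge2(1-\sqrt\xi)$. Thus $s/(rm)\le(1+\sqrt\xi)/2\le1-\rho/4$.

(ii) If $k=O(s/r)$ then $\bd=O(1)$ and $\ell=O(m)$, so $r\rho=O(1)$. Either $\rho\le1/2$ and $L\le2r\rho$, or $r=O(1)$ and $\la\le mS_1\le r\bd$. In both cases $L=O(1)$.

Now suppose that $L=O(1)$. Then $\bd\le2\la/\rho=O(1)$. Put $w=z+s/2$ and $u=s/(2w)=\tanh(\la/2)$. Factorizing $n^r-z^r$ gives $w\phi_0'=k-\Omega(u)$, where
\begin{equation}\label{Omega}
 \Omega(u)=s\sum_{i\ge1}\frac{u^{2i}}{2i+1}+m\sum_{j=1}^{r-1}\frac{u^2\cot^2(\pi j/r)}{1+u^2\cot^2(\pi j/r)} .
\end{equation}
As $\sum_j\cot^2(\pi j/r)=(r-1)(r-2)/3$, both $\Omega$ and $u\,d\Omega/du$ are of order $mL^2$. Also $p'\ge0$, and $w^jp^{(j)}=O(mr^2/n)=O(L)$ for $j\le3$. Hence $k\asymp mL^2$. If $k$ is large we also obtain $w^2\phi''\asymp k$, that is, $V\asymp k/s\asymp\rho L$.

(iii) It remains to consider $L$ above a large constant. Then $\La$ is small and $1/r=O(\rho)$, so the last term of \eqref{Vdef} is $O(\rho\La)$.

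Let $\sigma_i=\sum_{j<i}1/(n-j)$. The trapezium rule gives $\log(n/(n-i))\le(\sigma_i+\sigma_{i+1})/2$, so $n/(n-i)^2\le e^{\sigma_{i+1}}-e^{\sigma_i}$. Summing, $S_1\le nS_2\le e^{S_1}-1$. Since $z/s=1/(e^\la-1)$ and $m\ge2$,
\[
 \xi\le\frac{\la}{e^\la-1}\le\frac{mzn}sS_2\le\frac{2(e^{mS_1/2}-1)}{e^\la-1}=1-\tanh(\la/4)+O(\rho\La).
\]
Thus $V\asymp\rho$. Every critical point of $\phi$ is therefore a strict local minimum, so there is only one.
\end{proof}

We shall often use the following consequences of part (i):
\begin{equation}\label{cons}
 \bd\le\frac{2\la}\rho,\qquad \frac{mr^2}n\le2L,\qquad \frac km\le L,\qquad \frac{\ell}{rm}\asymp\max\{\rho,1/r\}.
\end{equation}
Also, $\la\asymp\bd\rho$ when $r\le s/2$. For large $k$, parts (i) and (iii) give
\begin{equation}\label{Aorder}
 A\asymp\sqrt{rm/\ell}\;e^{\min\phi}.
\end{equation}

\begin{lemma}\label{comp}
Let $k$ be large.
\begin{enumerate}
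\item[(i)] If $L=O(1)$, then $A=(1+O(L/k))\,Q^0\,(s^r/r!)^me^{-(r-1)\bd/2}$.
\item[(ii)] If $s$ is large and $r\le\sqrt s$, then $Af(s)^{-m}=(1+O(1/k+r/m))Q^0$. If also $r=2$, then $\bd^2(\xi-\xi_0)=O(1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The estimates following \eqref{Omega} give $z_0=z(1+O(L/k))$, then $\phi_0(z)=\phi_0(z_0)+O(L^2/k)$ and $V=V_0(1+O(L/k))$. As $|d\La/d\la|\le r\La$, we have $\La-\La_0=O(L^2/k)$, while $1-\La\asymp L$. Finally, $p(z)=-(r-1)\bd\rho_0/2+O(L/k)$.

(ii) For $r\le s/2$ we have
\begin{equation}\label{fs}
 f(s)^m=(s^r/r!)^m\exp\bigl(-(r-1)\bd/2-\Theta(\bd r^2/s)\bigr),
\end{equation}
so (i) deals with bounded $L$. Let $L\ge1$. Then $V\asymp\rho$, $\la\asymp\bd\rho$, and any fixed power of $\bd$ is $O(\xi^{-0.9})$. Direct differentiation gives
\[
 p'=O(\la\rho r/s),\qquad \frac{dp'}{d\la}=O(\bd\xi\rho r/s),\qquad \frac{d^2\phi_0'}{d\la^2}=O(\bd\xi).
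\]
It follows that $\la-\la_0=O(\la r/s)$. Hence each of $\log(V/V_0)$, $\La-\La_0$, $r\bd(\xi-\xi_0)$ and $\phi_0(z)-\phi_0(z_0)$ is $O(\bd^2\xi^{0.9}r^2/s)=O(r/m)$. Also
\[
 p(z)-p(0)=m\sum_{i<r}\log\Bigl(1+\frac{i\xi}{s-i}\Bigr)=\frac{(r-1)\bd\xi}2+O(\bd\xi r^2/s),
\]
and $f(s)^m=(s^r/r!)^me^{p(0)}$. Both claims follow.
\end{proof}

\section{The dense case}\label{sec4}

Fix $\eps>0$. In this section $s\ge r$, $k\ge\eps m$, $k$ is large in terms of $\eps$, and constants may depend on $\eps$. By Lemma~\ref{par} and \eqref{cons},
\[
 L\ge\eps,\qquad r\rho\ge c,\qquad k\asymp\ell\asymp rm\rho,\qquad V\asymp\rho,\qquad \La e^{1-\La}\le e^{-cL}.
\]
Let $\chi_j=1$ for even $j$, and $\chi_j=(1+\xi^r)/(1-\xi^r)$ for odd $j$.

We use Laplace's method in the following standard form. Take a circular arc through $1$, perpendicular there to the real axis, with bounded curvature and with length of order $1$ on each side. Let $a$ and $\psi$ be analytic and bounded within a fixed distance of the arc. Suppose that $\psi(1)=\psi'(1)=0$ and that $\Re\psi(x)\le-c|x-1|^2$ on the arc. Then, for $\nu\ge1$,
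\begin{equation}\label{lap}
 \frac1{2\pi i}\int a(x)e^{\nu\psi(x)}\,dx=\frac{a(1)+O(1/\nu)}{\sqrt{2\pi\nu\psi''(1)}}.
\end{equation}

\subsection{The contour integral}

\begin{lemma}\label{West}
We have $W(s,m)=(1+O(1/k))\,\chi_kV^{-1/2}e^{\phi-(1+\xi)\La/2}$.
\end{lemma}

\begin{proof}
Take $z$ in Lemma~\ref{exact} to be the critical point. Write
\[
 I(\zeta)=\Gamma(\zeta)\zeta^{-\zeta}e^{\zeta+\phi(\zeta)}a(\zeta),\qquad
 a(\zeta)=\frac{s!\,e^s}{s^s}\cdot\frac{n^ne^{-n}}{\Gamma(n+1)}\cdot\frac{H(\zeta)}{(f(n)(1-\xi^r))^m}.
\]
In this display, and whenever a function is evaluated at $\zeta$, we read $n$ as $\zeta+s$ and $\xi$ as $\zeta/(\zeta+s)$. Elsewhere they denote their values at $z$.

\smallskip\emph{Step 1: the factor $a$.} We claim that
\begin{equation}\label{amp}
\begin{gathered}
 \log\bigl(a(\zeta)/a(z)\bigr)=O(\bd)\quad\text{for }|\zeta-z|\le n/8,\\
 a(z)=(1+O(1/k))\sqrt\rho\,\chi_ke^{-(1+\xi)\La/2}.
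\end{gathered}
\end{equation}
At $z$, the first two factors of $a$ give $\sqrt\rho\,(1+O(\xi/s))$, and $\xi/s=O(1/k)$ because $k\le s\la$. On the disc we have $|\zeta/(\zeta+s)|\le e^{-c\rho}$. If $r>s/2$, then $m\le2\bd$ and $L\ge k/2$. Thus $m\xi^r$ and $\La$ are $O(1/k)$, and \eqref{amp} follows.

For $r\le s/2$ and $0\le\theta\le1$, let
\[
 \Pi_\theta=\prod_{i<r}\frac{\zeta+\theta i}{\zeta+s-\theta(r-1-i)} .
\]
Then $\Pi_0=\xi^r$ and $h_\pm=f(n)(1\pm\Pi_1)$. On the disc, each factor has modulus at most $e^{-c\rho}$, and its $j$th derivative in $\theta$ is $O((r/n)^j)$ for $j=1,2$. So $m(\Pi_1-\Pi_0)=O(Le^{-cr\rho})=O(\bd)$, proving the first claim.

At $\zeta=z$, the factor with $i=0$ and its derivatives gain a further factor $O(\xi)$. Any fixed power of $L=r\rho\cdot\la/\rho$ is $O(\xi^{-1}e^{cr\rho})$. By \eqref{cons}, it follows that $\Pi_1-\Pi_0=O(1/k)$ and
\[
 m(\Pi_1-\Pi_0)=m\xi^r\binom r2\Bigl(\frac1z+\frac1n\Bigr)+O\Bigl(\frac{\xi L^2e^{-cr\rho}}m\Bigr)
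 =\frac{(1-\xi^r)(1+\xi)\La}2+O(1/k).
\]
This proves the second claim.

\smallskip\emph{Step 2: $\xi\ge\xi^*$,} where $\xi^*$ is a small constant chosen in Step~3. Here $z\asymp n$, $\bd=O(1)$ and $z^2\phi''(z)\asymp s\rho\asymp k$. We have
\begin{equation}\label{Theta}
 \frac nm\phi'=\frac km+\sum_{i<r}\frac i{n-i}+1-\frac{r\rho\xi^{r-1}}{1-\xi^r}-\frac sm\Bigl(\frac\la\rho-1\Bigr).
\end{equation}
For complex $\zeta$ with $|\zeta-z|\le cz$, each term on the right is $O(k/m)$. Thus \eqref{lap} applies on a short arc of $\mathcal C$, with $\zeta=zx$, $\nu=k$ and $\psi(x)=(\phi(zx)-\phi(z))/k$. By Stirling's formula this arc contributes $(1+O(1/k))a(z)e^\phi/\sqrt{z\phi''}$, and $z\phi''=\rho V$. By the monotonicity in Lemma~\ref{exact}, the rest of $\mathcal C$ contributes a relative error $O(e^{-ck})$.

\smallskip\emph{Step 3: $\xi<\xi^*$.} We have $\la\ge mS_1-1$, and $e^{-S_1}\le\min\{R/s+\xi,\,e^{-r/n}\}$. Therefore $\xi\le e^3(R/s+\xi)^2e^{-\bd/2}$. For small $\xi^*$ this forces $\xi=O((R/s)^2e^{-\bd/2})$. With $N=R/\bd$, we obtain
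\begin{equation}\label{zN}
 z/N=O(\sqrt\xi),\qquad z/N^2=O(1/k).
\end{equation}
Choose $\xi^*$ so that $z/N$ is as small as needed below.

The function $\psi(\zeta)=\phi(\zeta)-\zeta\log\zeta+\zeta$ is analytic for $|\zeta-z|\le R/8$. There its second derivative is $-mS_2-1/n+m(\log(1-\xi^r))''=O(1/N)$. Since $\psi'(z)=-\log z$, we may write
\[
 I(\zeta)=a(z)e^{\phi(z)}\cdot\Gamma(\zeta)z^{-\zeta}e^z\cdot e^{g(\zeta)}.
\]
By \eqref{amp} and Cauchy's estimates, $g(z)=0$, $g'(z)=O(1/N)$, and $g^{(j)}(\zeta)=O(N^{1-j})$ for $2\le j\le4$ and $|\zeta-z|\le N/32$. Moreover, $1+zg''(z)=\rho V+O(z/N^2)$. So it suffices to prove that
\begin{equation}\label{goal}
 \frac{W(s,m)}{a(z)e^{\phi(z)}}=(1+zg''(z))^{-1/2}+O(z/N^2+1/k).
\end{equation}
For a polynomial $h$, the sum of the residues of $\Gamma(\zeta)z^{-\zeta}e^zh(\zeta)$ is $e^z\sum_{j\ge0}(-z)^jh(-j)/j!$. Its values for $h=(\zeta-z)^i$, $i=0,1,2,3$, are
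\begin{equation}\label{mom}
 1,\quad0,\quad-z,\quad z.
\end{equation}

\smallskip\emph{Step 4: proof of \eqref{goal} for $z\ge1$.} Here $N\ge c\sqrt k$ and $s=O(k)$. Put $t=|\zeta-z|$. In a thin sector with apex $z$ around either vertical direction, Stirling's formula gives
\[
 \Gamma(\zeta)z^{-\zeta}e^z=O\bigl(z^{-1/2}e^{-c\min\{t^2/z,\,t\}}\bigr).
\]
The arc $t\le c'N$ of $\mathcal C$ lies in these sectors. If $c'$ and $z/N$ are small, then $e^{|g|}$, where $g=O((t+t^2)/N)$, removes at most half of this decay. By monotonicity, the rest of $\mathcal C$ contributes $O(se^{-cN})=O(1/k)$.

On the arc, split $e^g$ as $(1+g)+(e^g-1-g)$. For the first part, replace $g$ by its cubic Taylor polynomial, extend the arc by vertical rays, and use \eqref{mom}. The result is $1-zg''(z)/2+O(z/N^2+1/k)$. The second part contributes $O(N^{-2})$ from $t\ge z/2$. For $t\le z/2$, consider
\[
 E(\theta)=\frac1{2\pi i}\int_{t\le z/2}\Gamma(\zeta)z^{-\zeta}e^{z+\theta g(\zeta)}\,d\zeta-(1+\theta zg''(z))^{-1/2}.
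\]
Apply \eqref{lap} with $\zeta=zx$ and $\nu=z$, treating the bounded factor $e^{\theta g'(z)(\zeta-z)}$ as part of the amplitude. This gives $E(\theta)=O(1/z)$ for all complex $\theta$ with $|\theta|\le cN/z$. Cauchy's estimate then gives $E(1)-E(0)-E'(0)=O(z/N^2)$. In other words, the second part contributes
\[
 (1+zg''(z))^{-1/2}-1+zg''(z)/2+O(z/N^2)
\]
from $t\le z/2$. Adding the parts gives \eqref{goal}.

\smallskip\emph{Step 5: proof of \eqref{goal} for $z<1$.} We use the sum in \eqref{Wsum}. For $0\le j\le c\sqrt N$, its $j$th term divided by $a(z)e^{\phi(z)}$ is $e^{z+g(-j)}(-z)^j/j!$. With $t=j+z$,
\[
 e^{g(-j)}=1-g'(z)t+g''(z)t^2/2+O((t^2+t^4)/N^2).
\]
By \eqref{mom}, these terms sum to $1-zg''(z)/2+O(z/N^2)$, which is the right-hand side of \eqref{goal}. The term $j=0$ shows that $a(z)e^{\phi(z)}\asymp f(s)^m$. So it remains to prove that
\begin{equation}\label{tail}
 \binom sj\Bigl(\frac{f(s-j)+f(j)}{f(s)}\Bigr)^m\le z\,(Cj^{-1/5})^j\qquad(1\le j\le s/2),
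\end{equation}
since these bounds sum to $O(z/N^2)$ over $j>c\sqrt N$.

Note that $(1-r/s)^m\le e^{-mS_1}\le\xi\le z/s$. If $j=1$ or $s\le8$, then \eqref{tail} follows from $f(s-j)+f(j)\le f(s-1)$. Otherwise, let $\gamma=\min\{2j/s,\log2\}$. We have $f(s-j)/f(s)\le(1-r/s)^j$ and
\[
 1+f(j)/f(s-j)\le1+(2j/s)^2\le e^{2\gamma j/s}\le(1-r/s)^{-\gamma j}.
\]
So the left side of \eqref{tail} is at most $(es^\gamma z^{1-\gamma}/j)^j$. Finally, $(1-\gamma)j\ge1$, and $s^\gamma=O(j^{4/5})$, as one sees by considering $j\le s^{0.9}$ and $j>s^{0.9}$ separately.
\end{proof}

\subsection{Removing the small components}

Put $\widehat W=(r-2)!^mV^{-1/2}e^{\phi-(1+\xi)\La/2}/(s!\,m!)$, so that $W_k(m)=(1+O(1/k))\chi_k\widehat W$.

\begin{lemma}\label{ratio}
If $r\le s/2$, $j\ge1$ and $\iota\in\{0,1\}$, then
\[
 \frac{W_{k+\iota}(m-j)}{\widehat W}=\chi_{k+\iota}\bigl(ze^{-\La/(r-1)}\bigr)^\iota(\La e^{-\La})^j+O\bigl(n^\iota e^{-j-cjL}/k\bigr).
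\]
\end{lemma}

\begin{proof}
The hypergraphs in question have $m-j$ edges and $s-t$ vertices, where $t=(r-1)j+\iota$. If $s-t<r$ there are none. Otherwise Lemma~\ref{West} applies to them, and their value of $V$ is at least $cV$, by \eqref{cons}. Evaluating their function $\phi$ at our $\xi$, instead of at its minimum, leads to the quantity
\begin{equation}\label{Dq}
 D=\frac{(s)_t\,(m)_j}{\bigl((r-2)!\,f(n)(1-\xi^r)\bigr)^j}\Bigl(\frac{e\bar x}s\Bigr)^t\Bigl(\frac{f(n(1-t/s))}{f(n)}\Bigr)^{m-j},
\end{equation}
and $W_{k+\iota}(m-j)/\widehat W=O(D)$.

\smallskip\emph{Suppose that $jL\ge\log^2k$.} We claim that
\[
 r!\,f(n)(1-\xi^r)\ge e^{-O(r/s)}\,rs\,\bar x^{r-1}.
\]
If $r\rho$ is bounded, use $r!f(n)=n^re^{-O(r/s)}$ and $n^r-z^r\ge rs\bar x^{r-1}$, the latter by the AM--GM inequality. If $r\rho$ is large, use $\bar x\ge n/e$ and
\[
 \frac1r\log(n)_r\ge\frac2s\int_0^{s/2}\log(n-x)\,dx\ge\log\bar x+\rho/4 .
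\]
This proves the claim. The last factor in \eqref{Dq} is at most $(1-t/s)^{r(m-j)}$. So Stirling's formula for $(s)_t$ gives
\[
 D=O\Bigl(n^\iota(m)_j\Bigl(\frac{r-1}s\Bigr)^j(1-t/s)^{m-j+k-1/2}\Bigr)
 =O\Bigl(n^\iota\frac{j!}{j^j}e^{-kt/(2s)}\Bigr),
\]
where we used $\binom mj(t/s)^j(1-t/s)^{m-j}\le1$. Since $k\asymp s\la$, we have $kt/s\ge cjL$. Thus both $D$ and the claimed main term are absorbed by the error term.

\smallskip\emph{Suppose that $jL<\log^2k$.} Write $\Delta$ for any quantity that is $O((jL)^C/k)$. By \eqref{cons}, $j/m$ and $t/s$ are $\Delta$.

Regard the right side of \eqref{Theta} as a function of four independent variables, $\log\la$, $\log s$, $\log m$ and $\log k$. Near our values, its first and second partial derivatives are $O(L^C)$. At our critical point, its derivative in $\log\la$ is $-\la nV/m$, whose modulus is of order $s\la/m\ge\eps$. Hence passing to the smaller hypergraphs changes $\la$, $V$, $\La$ and $\chi$ by factors $1+\Delta$. Moreover, using the old $\xi$ in the new $\phi$ costs $O(mL^C\Delta^2)=\Delta$. So $W_{k+\iota}(m-j)/\widehat W=(1+\Delta)\chi_{k+\iota}D$.

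In \eqref{Dq} we may replace $f(n)$ by $n^r/r!$ and the last factor by $(1-t/s)^{r(m-j)}$, at the cost of a factor $1+\Delta$. Stirling's formula and $e\bar x=ze^{\la/\rho}$ then give
\[
 \log D=j\log(\La/z^{r-1})+t\bigl(\log z+\la/\rho-\bd\bigr)+\Delta .
\]
By \eqref{crit}, $t(\la/\rho-\bd)=-t\La/(r-1)+\Delta$, and this gives the main term. The error is as claimed because $\La e^{1-\La}\le e^{-cL}$.
\end{proof}

\begin{corollary}\label{dense}
For fixed $\eps>0$ and large $k\ge\eps m$, we have $U(s,m)=(1+O(1/k))A$.
\end{corollary}

\begin{proof}
If $r>s/2$, then $U=W$, and $\La$ and $\xi^r$ are $O(1/k)$, so Lemma~\ref{West} suffices. Otherwise substitute Lemma~\ref{ratio} into Lemma~\ref{conv}, noting that $T=\La$ when $Y=\La e^{-\La}$. For even $k$ we obtain $U_k(m)/\widehat W=\alpha(\La)+O(1/k)$. For odd $k$, using $n/r^2=O(m)$ and $\sum_jje^{-cjL}=O(1/L)=O(m/k)$, we obtain
\[
 \frac{mU_k(m)}{\widehat W}=\alpha(\La)\Bigl(m\,\frac{1+\xi^r}{1-\xi^r}-\frac{2z\La}{r(r-1)}\Bigr)+O(m/k)=m\alpha(\La)+O(m/k).
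\]
As $\alpha(\La)\asymp1$, the result follows.
\end{proof}

\section{The sparse case}\label{sec5}

When $k/m$ is small there is cancellation in \eqref{even} and \eqref{odd}, so we need $W$ with relative error $O(1/m)$. On the other hand, we need only the shape of the answer, because Corollary~\ref{dense} will identify it.

\begin{lemma}\label{sparse}
There is an absolute constant $\eps>0$ such that $U(s,m)=(1+O(1/k))A$ for all large $k\le\eps m$.
\end{lemma}

\begin{proof}
Let $q=\lceil k/2\rceil$ and $\kappa=q/m$. Call a function of $\kappa$, or of $(v,\kappa)$, \emph{good} if it is real for real arguments, and is analytic and bounded near the origin, with neighbourhood and bound independent of $r$. It may depend on $r$, but not on $q$ or $m$.

\smallskip\emph{Step 1.} We show that there are good functions $F_1,F_2,F_3$, with $F_3(0)=0$, such that for $\kappa\le2\eps$,
\begin{align}
 W_{2q}(m)&=\frac{(r^2-r)^{2q}}{q!}e^mm^{3q-1/2}\exp\bigl(qF_1(\kappa)+F_2(\kappa)+O(1/m)\bigr),\label{s1}\\
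 mW_{2q-1}(m)&=\tau(1)W_{2q}(m)\bigl(1+F_3(\kappa)+O(1/m)\bigr).\label{s2}
\end{align}
Consider excess $2q-\iota$, where $\iota\in\{0,1\}$, so $s=(r-1)m-2q+\iota$. Put $v=(rs/w)^2$. By \eqref{hpm},
\[
 h_-=\frac{R}{(r-1)!}w^{r-1}\eta_-(v),\qquad h_+=\frac2{r!}w^r\eta_+(v),
\]
where $\eta_\pm$ are polynomials with constant term $1$. The sum of the residues of $I$ is its coefficient of $1/w$ at infinity. So, with $\mu=R/(r-1)$,
\begin{equation}\label{coef}
 W_{2q-\iota}(m)=\frac{\mu^m(rs)^{2q}}{2\,m!}\Bigl(\frac{2}{r(r-1)\mu}\Bigr)^\iota[v^q]\Psi,\qquad
 \Psi=\frac{\eta_-^{m-\iota}\eta_+^{\iota}}{\prod_{j=0}^s(1+(j-s/2)/w)} .
\end{equation}
Since $a_i/w=(\sqrt v/r)(1/2-i/s)$, the functions $\log\eta_\pm$ are analytic and bounded, uniformly in $r$, for small complex values of $v$ and $r/s$. Expand them in $r/s=\bd/m$, and apply the trapezium rule to the logarithm of the denominator. This gives, for small complex $v$,
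\[
 \log\Psi=m\,g(v,\kappa)+\tilde g(v),\qquad \tilde g(v)=g_\iota(v,\kappa)+O(|v|/m),
\]
where $g,g_0,g_1$ are good and vanish at $v=0$. The coefficient of $v$ in $g$ is $((r-1)^2-2\kappa)/(24r^2)\ge1/100$.

Let $v_*\asymp\kappa$ be the small root of $v\,\partial g/\partial v=\kappa$. It is a good function of $\kappa$. On $|x|\le2$ write
\[
 \log\Psi(v_*x)-\log\Psi(v_*)=q(x-1)+qh(x)+\tilde h(x),
\]
where $\tilde h$ comes from $\tilde g$. Then $h(1)=h'(1)=\tilde h(1)=0$, and $h,\tilde h=O(\kappa)$. Put
\[
 E(\theta)=\frac{q!}{q^q}[x^q]e^{qx+\theta(qh(x)+\tilde h(x))}-(1+\theta h''(1))^{-1/2}.
\]
Applying \eqref{lap} on the unit circle gives $E(\theta)=O(1/q)$ for complex $|\theta|\le c/\kappa$. As $E(0)=0$, Schwarz's lemma gives $E(1)=O(\kappa/q)=O(1/m)$. Hence
\[
 [v^q]\Psi=\frac{q^qe^{-q}\,\Psi(v_*)}{q!\,v_*^q\sqrt{1+h''(1)}}\bigl(1+O(1/m)\bigr)
 =\frac{m^q}{q!}\exp\bigl(qF(\kappa)+G_\iota(\kappa)+O(1/m)\bigr),
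\]
with $F,G_0,G_1$ good and $G_\iota(0)=0$. Substitute this into \eqref{coef}, and use
\[
 \frac\mu m=1-\frac{2\kappa}{r-1}+\frac1m\Bigl(\frac\iota{r-1}-1\Bigr).
\]
This gives \eqref{s1}. It also gives \eqref{s2}, since $\tau(1)=2e^{1/(r-1)}/(r(r-1))$.

\smallskip\emph{Step 2.} Now let $k\le\eps m$, and put $m_1=\lceil q/(2\eps)\rceil\le m/2$. Define
\[
 \beta_j=\frac{e^jW_{2q}(m-j)}{W_{2q}(m)},\qquad
 \gamma_j=\frac{e^j(m-j)W_{2q-1}(m-j)}{\tau(1)W_{2q}(m)}-\beta_j,
\]
and $\delta=3\kappa-\kappa^2F_1'(\kappa)$. We claim that, for all $j\ge0$,
\begin{equation}\label{bg}
 \beta_j=e^{-\delta j}+O(je^{-\kappa j}/m),\qquad \gamma_j=F_3(\kappa)e^{-\delta j}+O(1/m).
\end{equation}
For $m-j\ge m_1$, \eqref{s1} gives $\beta_j=O((1-j/m)^{2q})$, provided that $\eps$ is small and $q$ is large. For $1\le j\le m/2$ it gives $\log\beta_j=-\delta j+O((j+\kappa j^2)/m)$. Also, by \eqref{s2},
\[
 \gamma_j=\beta_j\Bigl(F_3(\kappa)+O\Bigl(\frac{1+\kappa j}{m-j}\Bigr)\Bigr).
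\]
These estimates prove \eqref{bg} for $m-j\ge m_1$.

For $m-j<m_1$, apply Lemma~\ref{ratio} with $m_1$ in place of $m$, once for each of the excesses $2q$ and $2q-1$. It shows that $\beta_j$ and $\gamma_j$ are $O(\beta_{m-m_1})=O((m_1/m)^{2q})$, and both vanish for $j\ge m$. Since $(m_1/m)^{2q}=O(\kappa4^{-q})$, \eqref{bg} holds here too.

Let $T_*=T(e^{-1-\delta})$. Then $1-T_*\sim\sqrt{6\kappa}$ as $\kappa\to0$, and $T_*$ is an analytic function of $\sqrt\kappa$. By \eqref{even} and \eqref{bg},
\begin{equation}\label{ue}
 \frac{U_{2q}(m)}{W_{2q}(m)}=\sum_j\alpha_je^{-j}\beta_j=\alpha(T_*)+O\Bigl(\frac1{m\sqrt\kappa}\Bigr).
\end{equation}
The function $\alpha^*(T)=\alpha(T)(1-\tau(T)/\tau(1))$ has a double zero at $T=1$, so $\alpha_j^*=O(e^jj^{-5/2})$ uniformly in $r$. By \eqref{odd} and \eqref{bg},
\begin{equation}\label{uo}
 \frac{mU_{2q-1}(m)}{\tau(1)W_{2q}(m)}=\sum_je^{-j}(\alpha_j\gamma_j+\alpha^*_j\beta_j)=F_3(\kappa)\alpha(T_*)+\alpha^*(T_*)+O(1/m).
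\end{equation}
The main terms of \eqref{ue} and \eqref{uo} are $\sqrt\kappa$ and $\kappa$, respectively, times good functions of $\sqrt\kappa$ that are bounded away from zero. In both cases the relative error is therefore $O(1/q)$.

\smallskip\emph{Step 3.} Combining \eqref{s1}, \eqref{ue} and \eqref{uo} with Stirling's formula, we obtain
\[
 \log U_k(m)=(k-1)\log m+m\mathcal F(\kappa)+\mathcal G(\kappa)+O(1/k).
\]
Here $\mathcal F$ and $\mathcal G$ depend only on $r$ and the parity of $k$, and $\mathcal F''$ and $\mathcal G'$ are $O(1/\kappa)$. For odd $k$ we have $\kappa=(k+1)/(2m)$. By Taylor's theorem, after changing $\mathcal G$, we may replace $\kappa$ by $k/(2m)$.

By Lemma~\ref{comp}(i), $\log((r-2)!^mA/(s!\,m!))$ has the same form, since $\xi_0$ depends only on $r$ and $k/m$. Hence
\[
 \log(U/A)=m\mathcal F^*(k/m)+\mathcal G^*(k/m)+O(1/k),
\]
with an absolute implied constant, and with $\mathcal F^*$ and $\mathcal G^*$ depending only on $r$ and the parity of $k$. Keep $r$ fixed, multiply $s$, $m$ and $k$ by an odd integer $\nu$, and let $\nu\to\infty$. By Corollary~\ref{dense}, with $k/m$ in place of $\eps$, the left side tends to $0$. So $\mathcal F^*(k/m)=\mathcal G^*(k/m)=0$, as required.
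\end{proof}

\section{Proof of Theorem~\ref{seq}}\label{sec6}

By Corollary~\ref{dense} and Lemma~\ref{sparse}, $U=(1+O(1/k))A$ for all large $k$. It remains to show that $U-Z=O(U/k)$. We first check that, for every $k\ge1$ and $s\ge r$,
\begin{equation}\label{upper}
 U(s,m)=O\bigl(\sqrt{rm/\ell}\;e^{\min\phi}\bigr).
\end{equation}
For large $k$ this is \eqref{Aorder}. For bounded $k$, Lemma~\ref{par}(ii) shows that at a minimum of $\phi$ we have $L\asymp m^{-1/2}$. So $p=O(1)$ and $w=z+s/2\asymp r^2m^{3/2}$. Since $n^r-z^r\ge rsw^{r-1}$ and $\bar x\le w$, \eqref{phi0} gives
\[
 e^{\min\phi}\ge c\,\bigl(s/(r-1)!\bigr)^m(s/e)^s(r^2m^{3/2})^k .
\]
Now \eqref{upper} follows from Lemma~\ref{kernel} and Stirling's formula.

Splitting off the component that contains $e_1$ gives
\[
 0\le U(s,m)-Z(s,m)\le2\sum\binom s{s_1}\binom m{m_1}U(s_1,m_1)U(s_2,m_2).
\]
The sum is over $s_1+s_2=s$ and $m_1+m_2=m$ with $s_i\ge r$ and with both excesses $k_i$ positive. By symmetry we may assume that $k_1\le k_2$. Put $x_i=s_i/s$, and define $\ell_i$, $\bd_i$ and $\phi_i$ from $(s_i,m_i)$.

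Evaluate $\phi_1$ and $\phi_2$ at the value of $\xi$ that minimizes $\phi$. As $f(x_in)\le x_i^rf(n)$, we obtain $e^{\phi_1+\phi_2}\le e^\phi x_1^{rm_1}x_2^{rm_2}$. Also $\binom s{s_1}x_1^{s_1}x_2^{s_2}=O(\sqrt{s/(s_1s_2)})$. By \eqref{upper} and \eqref{Aorder}, a term of the sum divided by $U(s,m)$ is therefore
\[
 O\Biggl(\binom m{m_1}\sqrt{\frac{\bd_1\bd_2}{\bd}}\sqrt{\frac{\ell}{\ell_1\ell_2}}\;x_1^{\ell_1}x_2^{\ell_2}\Biggr).
\]
Here $\bd_1=O(k_1)$ and $\bd_2/\bd\le1/x_2$, so the first square root is $O(k_1/x_2)$. Maximizing over $x_1+x_2=1$ and using Stirling's formula gives
\[
 \sqrt{\ell/(\ell_1\ell_2)}\;x_1^{\ell_1}x_2^{\ell_2-1}=O\bigl(\mathrm B(\ell_1,\ell_2-1)\bigr),
\]
where $\mathrm B$ is the beta function. By the binomial theorem applied inside the beta integral,
\[
 \sum_{m_1=0}^m\binom m{m_1}\mathrm B(m_1+k_1,\,m_2+k_2-1)=\mathrm B(k_1,k_2-1).
\]
Thus
\[
 \frac{U-Z}U=O\Bigl(\sum_{1\le k_1\le k/2}k_1\mathrm B(k_1,k_2-1)\Bigr)=O\Bigl(\sum_{1\le k_1\le k/2}\binom{k-2}{k_1}^{-1}\Bigr)=O(1/k).
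\]
This proves Theorem~\ref{seq}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec7}

Uniqueness of $\xi$ is Lemma~\ref{par}(iii). Since $m\le\binom sr$ and $k$ is large, $s$ is large and $r<s$. Write $P(m)=P_r(s,m)$ and $Q(m)=Z(s,m)/f(s)^m$. Choose $m$ edges independently and uniformly at random, and let $m-J$ be the number of distinct ones. Then $Q(m)=\E P(m-J)$. As $P$ is increasing,
\begin{equation}\label{PQ}
 \Pr(J=0)P(m)\le Q(m)\le P(m).
\end{equation}

Suppose first that $\bd\ge10\log s$. For $0\le x\le1/2$ we have $x^r+(1-x)^r\le(1-2x(1-x))^{r/2}\le e^{-rx/2}$. A union bound over cuts therefore gives
\[
 1-Q\le\sum_{j\ge1}(se^{-\bd/2})^j=O(1/k).
\]
For $r=2$ we also have $\bd^2\xi=O(1/k)$, by Lemma~\ref{comp}(ii). So Theorem~\ref{main} follows from Theorem~\ref{seq} and \eqref{PQ}. From now on assume that $\bd<10\log s$.

\smallskip\emph{The case $r\ge4$.} If $r\le s-2$, then $\Pr(J\ge1)\le m^2/f(s)=O(s^{-2}\log^2s)=O(1/k)$. If $r=s-1$, then $P=1$ and $Q=1-s^{1-m}=1-O(1/k)$. In both cases $P=(1+O(1/k))Q$, as required.

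\smallskip\emph{The case $r=3$.} Here $\Pr(J\ge i)=O((\bd^2/s)^i)$ for $i=1,2$. We claim that
\[
 1-P(m-1)/P(m)=O(e^{-\bd/2}+\bd^2/s).
\]
This is trivial for bounded $\bd$. For large $\bd$, Theorem~\ref{seq}, Lemma~\ref{comp}(ii) and \eqref{PQ} give $P=Q^0(1+O(\bd^2/s))$, and $d(\log Q^0)/dm=O(e^{-\bd/2})$. This proves the claim. Hence
\[
 1-Q/P=O(\bd^2e^{-\bd/2}/s+\bd^4/s^2)=O(1/k).
\]

\smallskip\emph{The case $r=2$.} By Lemma~\ref{comp}(ii) it suffices to show that $e(m):=\log(P(m)/P^0(m))$ is $O(1/k)$, and we know that $Q=(1+O(1/k))Q^0$.

We use the theorem of Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV} and of Br\"and\'en and Huh~\cite{BH}: if a matroid on $M$ elements has $I_j$ independent sets of size $j$, then $I_j/\binom Mj$ is log-concave in $j$. Applied to the cographic matroid of $K_s$, with $M=\binom s2$, it shows that $P(m)$ is log-concave in $m$.

Let $J_i$ count the repeats among the first $i$ edges, and let $0<\theta\le1$. Then
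\[
 \E\theta^{J_{i+1}}=\E\bigl[\theta^{J_i}\bigl(1-(1-\theta)(i-J_i)/M\bigr)\bigr].
\]
Also $\E[J_i\theta^{J_i}]\le\E J\cdot\E\theta^{J_i}$. Since $J$ is dominated by $\mathrm{Bin}(m,m/M)$, we have $\E J^i=O(\bd^{2i})$ for $i\le4$. It follows that
\begin{equation}\label{pgf}
 \log\E\theta^J=-(1-\theta)\bigl(\bd^2/4+O(\bd^3/s)\bigr).
\end{equation}

Let $u=\tanh(\la_0/2)$. Then $\bd=\la_0/u$, $1-u=O(e^{-\bd/2})$ and $P^0/Q^0=e^{(1-u)\bd^2/4}$. Since $z_0$ is a critical point, the logarithm of the last two factors of $Q^0$ has derivative $-\log u$ with respect to $m$. The logarithm of the remaining part of $P^0$ is analytic in $\la_0\ge0$, and $d(\log\la_0)/dm=O(1/k)$. Both this logarithm and $\log u$ have derivative $O(e^{-\bd/2}/k)$ with respect to $m$. So for integers $|j|\le\sqrt k$,
\begin{equation}\label{smooth}
 \log\bigl(P^0(m-j)/P^0(m)\bigr)=j\log u+O(j^2e^{-\bd/2}/k).
\end{equation}

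For the given $s$, let $D$ be the maximum of $k|e(m)|$ over all $m\le M$ whose excess is large enough for the preceding results to apply. Choose $m$ attaining it. If $\bd\ge10\log s$, we have already shown that $D=O(1)$. If $k$ is bounded, then $D=O(1)$ by \eqref{PQ}. So we may assume that $k$ is as large as we like, and that $\bd=O(\log k)$.

The function $\psi(j)=\log(P(m-j)/P(m))-j\log u$ is concave, with $\psi(0)=0$. By \eqref{smooth}, $|\psi(j)|\le C(D+j^2e^{-\bd/2})/k$ for $|j|\le\sqrt k$. Take an integer $1\le h\le\sqrt k$ and put $\eta=C(D/h+he^{-\bd/2})/k$. Concavity gives
\[
 \psi(j)\le j\eta\quad(j\ge0),\qquad \psi(j)\ge-j\eta-Cj^2e^{-\bd/2}/k\quad(0\le j\le\sqrt k).
\]
We now estimate $Q/P=\E[u^Je^{\psi(J)}]$. For an upper bound, apply \eqref{pgf} with $\theta=\min\{1,ue^\eta\}\le u+\eta$. For a lower bound, tilt the law of $J$ by $u^J$. This does not increase its moments, so the event $J\le\sqrt k$ has tilted probability $1-O(1/k)$. Apply Jensen's inequality on this event, and then \eqref{pgf} with $\theta=u$. The two bounds give
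\[
 \log(Q/P)=-(1-u)\bd^2/4+O(\bd^2\eta+1/k).
\]
Therefore $D\le C\bigl(1+\bd^2D/h+\bd^2he^{-\bd/2}\bigr)$. Taking $h=\lceil2C\bd^2\rceil$ gives $D=O(1)$. This completes the proof of Theorem~\ref{main}.\qed

\smallskip
Corollary~\ref{old} follows from Theorem~\ref{main}, Lemma~\ref{comp} and \eqref{fs}. Theorem~\ref{fixed} follows from Lemma~\ref{kernel} and \eqref{norep}.

\section{Appendix}

We show that the error term in Theorem~\ref{main} has the right order. Fix $r$ and a large $k$, and let $m\to\infty$. Then $L\to0$, so Lemma~\ref{comp}(i) allows us to work with $\xi_0$. From $k=\Omega(u)$ in \eqref{Omega} we obtain $u^2\sim3k/((r-1)^2m)$. Hence, with $w=s/(2u)$,
\[
 1-\La_0\sim\sqrt{3k/m},\qquad V_0\sim2k/s,\qquad e^{\phi_0}\sim\bigl(s/(r-1)!\bigr)^m(s/e)^sw^ke^{k/2}.
\]
Comparing with Theorem~\ref{fixed}, we find that the ratio of $P_r(s,m)$ to the main term of Theorem~\ref{main} tends to
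\[
 \omega_k=\pi\sqrt{8/3}\;\frac{\Gamma(k)\,d_k}{\Gamma(3k/2)}\Bigl(\frac{27k}{8e}\Bigr)^{k/2}=2\pi d_k\Bigl(1+\frac1{36k}+O(k^{-2})\Bigr).
\]
This is the constant that appears for graphs in~\cite{BCM}. Theorem~\ref{main} forces $\omega_k\to1$, which recovers the known limit $d_k\to1/(2\pi)$. Now \eqref{dk} gives $d_{k+1}-d_k=2d_1d_k/k^2+O(k^{-3})$, so $2\pi d_k=1-5/(18k)+O(k^{-2})$. Therefore
\[
 \omega_k=1-\frac1{4k}+O(k^{-2}).
\]

\end{document}
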